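\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{punto}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Tw}{\mathbf{Tw}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\Brf}{\mathbf{Br}^{\mathrm{f}}}
\newcommand{\Ker}{\mathbf{Ker}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\tr}{\mathrm{tr}}
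\newcommand{\xr}{\xrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Amitsur cohomology and Brauer groups of comonadic extensions. Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Amitsur cohomology, Comonadicity, Firm algebras, Brauer groups, Pure morphisms, fpqc descent}
\subjclass[2020]{18M05, 18F20, 16H05, 14F22, 14F20}

\begin{abstract}
We extend to a seven-term exact sequence the isomorphism of G\'omez-Torrecillas and Mesablishvili between the relative Picard group of a comonadic morphism of commutative algebras and its first Amitsur cohomology group. Without flatness or finiteness hypotheses, we identify the fifth term with a relative Brauer group in two cases: for morphisms with a linear retraction in a symmetric monoidal category, and for all comonadic homomorphisms of commutative rings. As an application, the \'etale and fpqc cohomology groups of $\Gm$ agree in degree two. We also show that they differ in degree three for some complex affine variety.
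\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We prove that the description of the relative Picard group by Amitsur cohomology extends to the Brauer group for every comonadic extension of commutative rings, and that the underlying descent statement is false one degree higher. The starting point is the main theorem of G\'omez-Torrecillas and Mesablishvili \cite[Theorem 4.12]{GM}. Let $\iota:A\to B$ be a morphism of commutative algebras in a suitable symmetric monoidal category, and call $\iota$ \emph{comonadic} if its change-of-base functor is. Their theorem gives an isomorphism $\Ha^1(\iota,U)\simeq\Ker(\Pic(A)\to\Pic(B))$ for comonadic $\iota$, where $U$ is the units functor. This is exactness at the first two terms of the sequence
\begin{equation}\label{seven}
0\to \Ha^1(\iota,U)\to \Pic(A)\to \Ha^0(\iota,\Pic)\to \Ha^2(\iota,U)\to \Tw(\iota)\to \Ha^1(\iota,\Pic)\to \Ha^3(\iota,U).
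\end{equation}
The group of twists $\Tw(\iota)$ and the homomorphisms are defined in Section \ref{sec:twists}.

\begin{theorem*}
Let $\V$ be a symmetric monoidal category with reflexive coequalizers preserved by the tensor product, and let $\iota:A\to B$ be a comonadic morphism of commutative $\V$-algebras.
\begin{enumerate}[\upshape(a)]
\item The sequence \eqref{seven} is exact.
\item Suppose that $\V$ has all coequalizers, preserved by the tensor product, and that $\iota$ has an $A$-linear retraction. Then $\Tw(\iota)\simeq\Ker(\Brf(A)\to\Brf(B))$, where $\Brf$ is the Brauer group of firm algebras.
\item If $\V$ is the category of abelian groups, then, with no further hypothesis,
\[
\Tw(\iota)\simeq\Ker\big(H^2_\et(A,\Gm)\to H^2_\et(B,\Gm)\big).
\]
Moreover, the map from $H^n_\et(A,\Gm)$ to the \'etale cohomology $\HH^n(\iota)$ of $\Gm$ on the Amitsur simplicial scheme is bijective for $n\le2$ and injective for $n=3$.
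\item The last map need not be surjective for $n=3$, even if $A$ is a finitely generated $\CC$-domain and $B$ is free as an $A$-module.
\end{enumerate}
\end{theorem*}

The same arguments show that $H^n_\et(A,\Gm)\to H^n_{\mathrm{fpqc}}(A,\Gm)$ is bijective for $n=2$ and every commutative ring $A$ (Theorem \ref{comparison}), and that it is not surjective in general for $n=3$ (Theorem \ref{counter}).

For faithfully projective ring extensions, \eqref{seven} is the sequence of Chase and Rosenberg \cite{CR}, whose fifth term is the relative Brauer group of Azumaya algebras. For faithfully flat extensions it is due to Villamayor and Zelinsky \cite{VZ}, with a fifth term defined by cocycles, which Caenepeel and Femi\'c \cite{CF} describe by means of corings. Part (a) is a transposition of the argument of \cite{VZ} to monoidal categories; it dispenses with the finite limits and images assumed in \cite{GM}. Our main contribution is in (b), (c) and (d). For related sequences see Vitale \cite{Vi2} (monoidal functors), Femi\'c \cite{Fe} (finite tensor categories), and Antony and Ginosar \cite{AG} (group actions).

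If $B$ is faithfully flat \emph{and finitely presented} over $A$, then (c) follows from Grothendieck's theorem that the \'etale and fppf cohomology of $\Gm$ agree in all degrees \cite[III, 11.7]{Gr}. \v{C}esnavi\v{c}ius and Scholze \cite{CS} proved that fppf and fpqc cohomology agree for commutative finite locally free group schemes. By (d), neither theorem extends to the fpqc cohomology of $\Gm$. Also close to (c) is Stefanich's classification of invertible linear categories \cite{St}, over G-rings in the abelian case and over all commutative rings in the stable case. Combined with descent for linear $\infty$-categories, it should lead to another proof of the comparison in degree two. We have not found that comparison stated in the literature, and our proof does not use \cite{St}. It extracts an idempotent from an element of trace one in a non-unital algebra.

Brauer groups of non-unital algebras go back to Taylor and Raeburn \cite{Ta,RT} and, in monoidal categories, to Vitale \cite{Vi1}. The construction of such an algebra from a pairing of twisted modules follows \cite{RT,HS}.

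Parts (a) and (b) are proved in Section \ref{sec:twists}, part (c) in Section \ref{sec:rings}, and part (d) in Section \ref{sec:three}. The results on rings and schemes that we quote are stated in the Appendix.

\section{Preliminaries}

In this section we fix notation. We work inside a fixed universe; groups of isomorphism classes and sheaves may belong to a larger one.

\begin{punto}{\bf Modules.}
Throughout, $\V$ is a symmetric monoidal category with reflexive coequalizers preserved by each functor $X\otimes-$. The modules over a commutative $\V$-algebra $C$ form a category ${}_C\V$ of the same kind. Change of base is a symmetric monoidal functor. By associativity of relative tensor products, restriction of scalars commutes with change of base and satisfies the projection formula.

We write $U(C)$ for the abelian group of automorphisms of the $C$-module $C$, and $\Pic(C)$ for the group of classes of invertible $C$-modules ($\Pic^c(C)$ in \cite{GM}). Two parallel isomorphisms of invertible $C$-modules differ by a unique element of $U(C)$, and these elements multiply under tensor products.
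\end{punto}

\begin{punto}{\bf Amitsur cohomology.}
Fix a morphism $\iota:A\to B$ of commutative $\V$-algebras. An unadorned $\otimes$ means $\otimes_A$. Put $B_n=B^{\otimes(n+1)}$, with factors numbered $0,\dots,n$. For a functor $F$ with values in abelian groups, $\Ha^n(\iota,F)$ is the cohomology of the cosimplicial group $F(B_\bullet)$.

If $M$ is a module, a morphism or a unit over $B_m$, then $M_{i_0\dots i_m}$ denotes its base change along the map $B_m\to B_n$ sending the factor $k$ to the factor $i_k$. The tensor product over $B_n$ is denoted by a dot, and composition by $\circ$.
\end{punto}

\begin{punto}\label{descent}{\bf Descent data.}
A descent datum is a $B$-module $P$ with an isomorphism $\theta:P_1\to P_0$ over $B_1$ such that $\theta_{02}=\theta_{01}\circ\theta_{12}$. (Its base change along $B_1\to B$ is then an idempotent automorphism, hence the identity.) The functor $M\mapsto B\otimes M$ from ${}_A\V$ to descent data is symmetric monoidal. By the B\'enabou--Roubaud--Beck theorem \cite[Theorem A.3]{GM}, it is an equivalence if and only if $\iota$ is comonadic.
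\end{punto}

\section{Exact sequences associated with a comonadic morphism}\label{sec:twists}

In this section $\iota:A\to B$ is comonadic.

\subsection{Twists and twisted modules}

Let $L$ be an invertible $B_1$-module and $\mu:L_{01}\cdot L_{12}\to L_{02}$ an isomorphism over $B_2$. Define $w(L,\mu)\in U(B_3)$ by
\[
\mu_{023}\circ(\mu_{012}\cdot1)=w(L,\mu)\;\mu_{013}\circ(1\cdot\mu_{123}).
\]
The unit $w$ is multiplicative for tensor products of such pairs, and
\begin{equation}\label{rescale}
w(L,u\mu)=w(L,\mu)\,u_{012}\,u_{023}\,u_{013}^{-1}\,u_{123}^{-1}\qquad(u\in U(B_2)).
\end{equation}

\begin{definition}
The pair $L=(L,\mu)$ is a \emph{twist} if $w(L,\mu)=1$. An \emph{$L$-twisted module} is a $B$-module $P$ with an isomorphism $\theta:L\cdot P_1\to P_0$ such that
\begin{equation}\label{twisted}
\theta_{02}\circ(\mu\cdot1)=\theta_{01}\circ(1\cdot\theta_{12}):L_{01}\cdot L_{12}\cdot P_2\to P_0.
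\end{equation}
It is \emph{invertible} if $P$ is an invertible $B$-module. A twist is \emph{trivial} if it has an invertible twisted module.
\end{definition}

Twists are the $1$-cocycles of \cite{VZ}. Modules twisted by $(B_1,1)$ are descent data. The product of an $L$-twisted and an $L'$-twisted module is $L\cdot L'$-twisted.

\begin{lemma}\label{group}
\begin{enumerate}[\upshape(i)]
\item The isomorphism classes of twists form an abelian group. If $N$ is an invertible $L$-twisted module, then $N^{-1}$ is $L^{-1}$-twisted in such a way that $N\cdot N^{-1}\simeq B$ as descent data. In particular, the trivial twists form a subgroup.
\item Let $L$ and $N$ be invertible modules over $B_1$ and $B$, and let $\theta:L\cdot N_1\to N_0$ be an isomorphism. Then a unique $\mu$ satisfies \eqref{twisted}, and $(L,\mu)$ is a twist.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix isomorphisms $L\cdot L^{-1}\simeq B_1$ and $N\cdot N^{-1}\simeq B$. There are unique isomorphisms $\mu'$ for $L^{-1}$ and $\theta'$ for $N^{-1}$ with $\mu\cdot\mu'=1$ and $\theta\cdot\theta'=1$. They satisfy the axioms, since the units measuring the failure of the axioms are multiplicative.

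(ii) The functor $-\cdot N_2$ is fully faithful, which gives a unique $\mu$, necessarily invertible. Tensor either side of the associativity identity with $N_3$ and compose with $\theta_{03}$. By \eqref{twisted} the result is $\theta_{01}\circ(1\cdot\theta_{12})\circ(1\cdot1\cdot\theta_{23})$ in both cases. So the two sides are equal.
\end{proof}

We define $\Tw(\iota)$ to be the group of twists modulo the trivial ones.

\begin{theorem}\label{thm:seven}
There is an exact sequence of abelian groups \eqref{seven}.
\end{theorem}

\begin{proof}
By \ref{descent} and Lemma \ref{group}(i), invertible $A$-modules are equivalent to descent data on invertible $B$-modules. Descent data on $B$ itself are the $1$-cocycles with values in $U$, and two of them are isomorphic exactly when they are cohomologous. This gives the first map and exactness at the first two terms, the second map being change of base.

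Given $[N]\in\Ha^0(\iota,\Pic)$, choose $\theta:N_1\simeq N_0$ and define $u\in U(B_2)$ by $u\,\theta_{02}=\theta_{01}\circ\theta_{12}$. By Lemma \ref{group}(ii), $(B_1,u)$ is a twist, which by \eqref{rescale} means that $u$ is a cocycle. Replacing $\theta$ by $v\theta$ multiplies $u$ by $v_{01}v_{12}v_{02}^{-1}$. Thus $[N]\mapsto[u]$ is a well-defined homomorphism. The class $[u]$ vanishes exactly when $\theta$ can be chosen to be a descent datum, that is, when $[N]$ comes from $\Pic(A)$.

The next map is $[u]\mapsto[(B_1,u)]$. By definition, $(B_1,u)$ is trivial exactly when $u$ arises from a pair $(N,\theta)$ as above. Coboundaries arise from $N=B$. So the map is well defined and the sequence is exact at $\Ha^2(\iota,U)$.

The next map is $[(L,\mu)]\mapsto[L]$. It is well defined, since $L\simeq N_0\cdot N_1^{-1}$ for a trivial twist, and it kills each $(B_1,u)$. If $[L]$ is a coboundary, Lemma \ref{group}(ii) provides a trivial twist $(L,\mu')$. Then $(L,\mu)\cdot(L,\mu')^{-1}$ has the form $(B_1,u)$. This is exactness at $\Tw(\iota)$.

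Finally, let $[L]$ be a $1$-cocycle with values in $\Pic$. Choose any $\mu$ and put $w=w(L,\mu)$. Comparing the five bracketings $L_{01}\cdot L_{12}\cdot L_{23}\cdot L_{34}\to L_{04}$ gives
\[
w_{0123}\,w_{0134}\,w_{1234}=w_{0234}\,w_{0124},
\]
so $w$ is a cocycle. By \eqref{rescale}, its class does not depend on $\mu$, and vanishes exactly when some $\mu$ makes $L$ a twist. By Lemma \ref{group}(ii), this happens when $[L]$ is a coboundary. We obtain the last map and exactness at $\Ha^1(\iota,\Pic)$.
\end{proof}

\subsection{The algebra attached to a twist}\label{algebra}

Let $L$ be a twist. We use letters $x,y$ to label additional tensor factors $B$. Let $P$ be the module $L_{0x}$, with scalars restricted to the factor $0$. Then $P_i=L_{ix}$, and associativity of $\mu$ says that $\theta=\mu_{01x}$ makes $P$ an $L$-twisted module. In the same way $Q=L^{-1}_{0y}$ is $L^{-1}$-twisted. Let $\Lambda$ be the $A$-module underlying $L$.

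\begin{lemma}\label{pair}
There is an isomorphism of descent data $Q\cdot P\simeq B\otimes\Lambda$. If $\iota$ has an $A$-linear retraction, there is a morphism $\tr:\Lambda\to A$ in ${}_A\V$ which is a reflexive coequalizer followed by a split epimorphism.
\end{lemma}

\begin{proof}
Associativity of $\mu$ for the indices $0,1,y,x$ says that
\begin{equation}\label{can}
\mu_{0yx}:L_{0y}\cdot L_{yx}\to L_{0x}
\end{equation}
is an isomorphism of $L$-twisted modules, where $L_{yx}=B\otimes\Lambda$ carries the canonical descent datum. It is linear over the factors $x$ and $y$. Multiplying by $L_{0y}^{-1}$ gives the first claim.

The base change $M$ of $L$ along the multiplication $B_1\to B$ is invertible, and $\mu$ gives $M\cdot M\simeq M$. Hence $M\simeq B$. The multiplication is a reflexive coequalizer of $B_1$-linear maps $B_2\rightrightarrows B_1$, namely the one defining $B\otimes_BB$. Tensoring it with $L$ shows that $L\to M\simeq B$ is a reflexive coequalizer. We compose this map with the retraction.
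\end{proof}

Suppose that $\iota$ has an $A$-linear retraction. Then $B\otimes\tr$ is a morphism of descent data
\[
\langle-,-\rangle:Q\cdot P\to B.
\]
Identify $P\cdot Q$ with $B\otimes\Lambda$ by the symmetry. Contracting adjacent factors $Q\cdot P$ gives morphisms
\[
P\cdot Q\cdot P\cdot Q\to P\cdot Q,\qquad P\cdot Q\cdot P\to P,\qquad Q\cdot P\cdot Q\to Q
\]
of twisted modules. The first one descends to an associative multiplication on $\Lambda$, in general without unit. The other two are a left action of $\Lambda$ on $P$ and a right action on $Q$, compatible with the twisted structures.

\subsection{Firm algebras}

In this subsection $\V$ has all coequalizers, and they are preserved by the tensor product. A non-unital algebra $\Lambda$ in ${}_A\V$ is \emph{firm} if $\Lambda\otimes_\Lambda\Lambda\to\Lambda$ is invertible. A left module $M$ is firm if $\Lambda\otimes_\Lambda M\to M$ is invertible, and similarly on the right. Firm algebras and firm bimodules form a bicategory, and we write $\Lambda\sim\Lambda'$ for equivalence in it. The equivalence classes form a commutative monoid under $\otimes$. We denote its group of invertible elements by $\Brf(A)$.

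Over $B_n$ we abbreviate $\otimes_{B_n\otimes\Lambda}$ to $\otimes_\Lambda$. Since change of base preserves coequalizers, such tensor products of twisted modules are again twisted modules.

\begin{theorem}\label{firm}
There is an injective homomorphism $\Ker(\Brf(A)\to\Brf(B))\to\Tw(\iota)$. It is an isomorphism if $\iota$ has an $A$-linear retraction.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the monoid of classes of firm algebras $\Lambda$ with $B\otimes\Lambda\sim B$. Its group of invertible elements is the kernel in the statement. Say that $\Lambda$ is \emph{related} to a twist $L$ if there are an $L$-twisted module $P$ and an $L^{-1}$-twisted module $Q$, with compatible firm left and right $\Lambda$-actions respectively, and isomorphisms of descent data
\begin{equation}\label{morita}
P\cdot Q\simeq B\otimes\Lambda,\qquad Q\otimes_\Lambda P\simeq B,
\end{equation}
the first one being $\Lambda$-bilinear. This relation is compatible with tensor products.

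\emph{Every $\Lambda$ with $B\otimes\Lambda\sim B$ is related to a twist.} Choose an adjoint equivalence $(P,Q)$, so that we have isomorphisms \eqref{morita} of bimodules over $B$. The functor $-\cdot P_i$ is an equivalence from $B_n$-modules to firm left $B_n\otimes\Lambda$-modules. The module $L=Q_1\otimes_\Lambda P_0$ has inverse $Q_0\otimes_\Lambda P_1$, and there is a $\Lambda$-linear isomorphism $\theta:L\cdot P_1\to P_0$. The proof of Lemma \ref{group}(ii) uses only full faithfulness, so it gives a twist $(L,\mu)$ for which \eqref{twisted} holds.

The functors $-\otimes_\Lambda P_i$ on firm right modules are also equivalences. Hence there is a unique $\Lambda$-linear isomorphism $\theta':L^{-1}\cdot Q_1\to Q_0$ such that $\theta'\otimes_\Lambda\theta$ is the identity of $B_1$. By faithfulness, $\theta'$ satisfies \eqref{twisted}. The second isomorphism in \eqref{morita} respects descent data by construction. So does the first, as one sees by applying $-\otimes_\Lambda P$ and using the triangle identity.

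\emph{If $\Lambda,\Lambda'$ are related to $L,L'$, then $\Lambda\sim\Lambda'$ if and only if $[L]=[L']$.} If $M$ is an invertible $(\Lambda,\Lambda')$-bimodule, then $Q\otimes_\Lambda(B\otimes M)\otimes_{\Lambda'}P'$ is an invertible $L^{-1}\cdot L'$-twisted module. Conversely, let $N$ be an invertible $L^{-1}\cdot L'$-twisted module. Then $P\cdot N\cdot Q'$ and $P'\cdot N^{-1}\cdot Q$ are mutually inverse firm bimodules in the category of descent data. They descend by \ref{descent}.

We have obtained an injective homomorphism of monoids $\mathcal M\to\Tw(\iota)$. It remains to prove that it is onto when $\iota$ has a retraction; $\mathcal M$ is then a group.

Given $L$, take $P,Q,\Lambda$ from Subsection \ref{algebra}. Put $X=Q\cdot P$ and let $\epsilon:X\to B$ be the pairing. Then $Z=Q\otimes_\Lambda P$ is the coequalizer of $\epsilon\cdot1,\,1\cdot\epsilon:X\cdot X\rightrightarrows X$. As $X\cdot X\to Z\cdot Z$ is an epimorphism, the induced map $p:Z\to B$ satisfies $p\cdot1_Z=1_Z\cdot p$. So every $B$-linear $g:Y\to Z$ satisfies
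\[
g\circ(p\cdot1_Y)=(p\cdot1_Z)\circ(1_Z\cdot g)=1_Z\cdot(p\circ g).
\]
By Lemma \ref{pair}, $\epsilon\cdot1_Y$ is an epimorphism, and hence so is $p\cdot1_Y$. Thus $p\circ g$ determines $g$, and $p$ is a monomorphism. But $\epsilon$ factors through $p$ and is a strong epimorphism, being a composite of regular ones. Therefore $p$ is invertible.

It follows that $(P\cdot Q)\otimes_\Lambda P=P\cdot Z\to P$ is invertible. So $P$ is firm, and likewise $Q$ and $B\otimes\Lambda=P\cdot Q$. Since $B\otimes-$ is conservative, $\Lambda$ is firm. It is related to $L$.
\end{proof}

\begin{remark}
We do not know whether the retraction can be omitted for general $\V$.
\end{remark}

\begin{example}
Let $\V$ be the opposite of the category of vector spaces over a field. Its commutative algebras are the cocommutative coalgebras, and their Picard groups vanish (see \cite[Subsection 4.3]{GM}). Let $\phi:D\to C$ be a morphism of cocommutative coalgebras with monadic change-of-cobase functor and a $C$-colinear section. Theorems \ref{thm:seven} and \ref{firm} give $\Ha^2(\phi,U)\simeq\Ker(\Brf(C)\to\Brf(D))$. This crossed product theorem accompanies the version of Hilbert's theorem 90 in \cite{GM}.
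\end{example}

\section{Applications to commutative rings}\label{sec:rings}

From now on $\V$ is the category of abelian groups. A ring homomorphism $\iota:A\to B$ is comonadic if and only if it is \emph{pure}, meaning that $M\to B\otimes M$ is injective for every $A$-module $M$ (see \ref{A:pure}). Pure homomorphisms are stable under composition and change of base.

\subsection{Twists are \'etale locally trivial}

A twist $L$ for $\iota$ and an $A$-algebra $A'$ give a twist $L_{A'}$ for $A'\to A'\otimes B$. Invertible modules, their isomorphisms, and equalities between these descend along filtered colimits of rings. Therefore:
\begin{equation}\label{limit}
\text{if $A'=\varinjlim A'_i$ is a filtered colimit and $L_{A'}$ is trivial, then some $L_{A'_i}$ is trivial.}
\end{equation}

\begin{proposition}\label{hensel}
If $A$ is a strictly henselian local ring and $\iota$ has an $A$-linear retraction, then every twist is trivial.
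\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $A$. Given a twist $L$, take $P,Q,\Lambda$ from Subsection \ref{algebra}. The map $\tr$ is surjective, so we can choose $f\in\Lambda$ with $\tr(f)=1$. Write
\[
1\otimes f=\sum_{i=1}^n p_i\otimes q_i\ \in\ B\otimes\Lambda=P\otimes_BQ,
\]
and let $G=(\langle q_i,p_j\rangle)\in M_n(B)$. This matrix has trace $1$. For $m\ge1$,
\begin{equation}\label{gram}
1\otimes f^{m}=\sum_{i,j}(G^{m-1})_{ij}\,p_i\otimes q_j,\qquad \langle q_i,f^mp_j\rangle=(G^{m+1})_{ij}.
\end{equation}

By the first formula and the Cayley--Hamilton theorem, the class of $f^{n+1}$ in $\Lambda/(Af+\dots+Af^n)$ vanishes after tensoring with $B$. By purity it is zero. Hence the commutative subalgebra $S=A[f]$ of the unitalization $A\oplus\Lambda$ is finite over $A$. As $A$ is henselian, $S$ is a finite product of local rings.

Suppose that $f^m\in\mathfrak mS$ for some $m\geq1$. Then $f^m\in\mathfrak m\Lambda$, and $G$ is nilpotent modulo $\mathfrak mB$ by \eqref{gram}. The ring $B/\mathfrak mB$ is nonzero by purity. Over one of its residue fields we get a nilpotent matrix of trace $1$, which is impossible. So $f$ is not nilpotent in the artinian ring $S/\mathfrak mS$, and is therefore a unit in some local factor $eS$ of $S$. The idempotent $e$ is nonzero and belongs to $fS\subseteq\Lambda$.

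Put $E=e\Lambda e$. It is a nonzero $A$-algebra with unit $e$, and $B\otimes E=eP\otimes_BQe$. Write $1\otimes e=\sum_k p'_k\otimes q'_k$ with $p'_k\in eP$ and $q'_k\in Qe$. Then
\[
p=\sum_kp'_k\langle q'_k,p\rangle,\qquad q=\sum_k\langle q,p'_k\rangle q'_k\qquad(p\in eP,\ q\in Qe).
\]
So $eP$ is a finitely generated projective $B$-module with dual $Qe$, and $B\otimes E\simeq\End_B(eP)$. By \ref{A:pure}, $E$ is finitely generated and projective over $A$, hence free of positive rank. The map $E\otimes E^{\mathrm{op}}\to\End_A(E)$ is invertible, because it becomes so over $B$. Thus $E$ is an Azumaya algebra, and by \ref{A:azumaya} it is a matrix algebra over $A$.

Let $e'\in E$ be a diagonal matrix unit. Then $e'\Lambda e'=e'Ee'\simeq A$, so $e'P\otimes_BQe'\simeq B$. Since $\Lambda$ acts on $P$ by endomorphisms of twisted modules, $e'P$ is an invertible $L$-twisted module.
\end{proof}

\begin{theorem}\label{local}
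Let $\iota:A\to B$ be pure and let $L$ be a twist. Then $L_{A'}$ is trivial for some faithfully flat \'etale $A$-algebra $A'$.
\end{theorem}

\begin{proof}
Suppose first that $\iota$ has an $A$-linear retraction. By Proposition \ref{hensel}, $L$ is trivial over every strict henselization of $A$. By \eqref{limit}, it is trivial over an affine \'etale neighbourhood of every prime. Finitely many of these neighbourhoods cover $\Spec A$, and we take the product of their rings.

In general, we adjoin a retraction. For an $A$-module $M$ with an element $m$, put $T(M,m)=\Sym_A(M)/(m-1)$. Let $T=T(B,1_B)$, and let $b\mapsto[b]$ be the canonical $A$-linear map $B\to T$. Then $z\otimes b\mapsto z[b]$ is a $T$-linear retraction of $T\to T\otimes B$. By the first case, $L_{T'}$ is trivial for a faithfully flat \'etale $T$-algebra $T'$.

Write $(B,1_B)$ as a filtered colimit of pairs $(M_i,m_i)$, with each $M_i$ a finitely presented $A$-module. Then $T=\varinjlim T_i$, where $T_i=T(M_i,m_i)$. For large $i$, the algebra $T'$ comes from a faithfully flat \'etale $T_i$-algebra $T'_i$ (see \ref{A:etale}). By \eqref{limit}, after increasing $i$ we may assume that $L_{T'_i}$ is trivial.

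The map $A\to M_i$, $1\mapsto m_i$, is pure, since $\iota$ factors through it. Its cokernel is finitely presented, so it splits. A splitting defines an $A$-algebra homomorphism $T_i\to A$. The algebra $A'=T'_i\otimes_{T_i}A$ has the required properties.
\end{proof}

\subsection{Amitsur cohomology and Brauer group}

A finite family of ring homomorphisms $C\to C_i$ is a covering for the \emph{pure} (resp.\ \emph{fpqc}) topology if $C\to\prod C_i$ is pure (resp.\ faithfully flat). Let $\tau$ be either of these topologies on the affine schemes over $A$. By \ref{A:pure}, modules and invertible modules form stacks for $\tau$. In particular, $\Gm$ is a sheaf, its torsors correspond to invertible modules, and $H^1_\tau(-,\Gm)=\Pic$.

The next lemma is the usual description of a gerbe by means of a local object.

\begin{lemma}\label{gerbes}
If $\iota:A\to B$ is a $\tau$-covering, there is an isomorphism
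\[
\Ker\big(H^2_\tau(A,\Gm)\to H^2_\tau(B,\Gm)\big)\simeq\Tw(\iota)
\]
compatible with change of base in $A$.
\end{lemma}

\begin{proof}
By \ref{A:giraud}, an element of the kernel is the class of a $\Gm$-gerbe with an object $z$ over $B$. The torsor $\Isom(z_0,z_1)$ over $B_1$ defines an invertible module $L$, and composition makes it a twist. Any other object over $B$ has the form $z\wedge N$ for an invertible $B$-module $N$. It gives $L\cdot N_1\cdot N_0^{-1}$, which differs from $L$ by a trivial twist. Contracted products of gerbes give products of twists. So we have a homomorphism, compatible with change of base.

If $(N,\theta)$ is an invertible $L$-twisted module, then $\theta$ trivializes $L\cdot N_1\cdot N_0^{-1}$. By \eqref{twisted}, this trivialization is a descent datum on $z\wedge N$. The gerbe then has an object over $A$, which proves injectivity.

Given a twist $L$, consider the stack whose objects over $A'$ are the invertible $L_{A'}$-twisted modules. By \ref{descent} and Lemma \ref{group}(i), any two objects differ by an invertible $A'$-module, and each has automorphism group $U(A')$. The module $L_{0x}$ of Subsection \ref{algebra} is an object over $A'=B$, the factor $x$. So this stack is a $\Gm$-gerbe. Its twist is $L$, by \eqref{can} and associativity of $\mu$.
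\end{proof}

\begin{theorem}\label{comparison}
Let $\tau$ be the pure or the fpqc topology. For every commutative ring $A$, the map $H^n_\et(A,\Gm)\to H^n_\tau(A,\Gm)$ is bijective for $n\le2$ and injective for $n=3$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the morphism from the $\tau$-site to the big \'etale site. The sheaf $R^q\lambda_*\Gm$ is the \'etale sheafification of $C\mapsto H^q_\tau(C,\Gm)$. It is $\Gm$ for $q=0$ and zero for $q=1$. A class in $H^2_\tau(C,\Gm)$ vanishes on some $\tau$-covering of $C$. By Lemma \ref{gerbes} and Theorem \ref{local}, it then vanishes on an \'etale covering. So $R^2\lambda_*\Gm=0$, and the Leray spectral sequence gives the result.
\end{proof}

For a cosimplicial ring $C_\bullet$, write $\HH^n(C_\bullet)$ for the \'etale cohomology of $\Gm$ on the simplicial scheme $\Spec C_\bullet$. It is the cohomology of the total complex of $R\Gamma_\et(C_\bullet,\Gm)$. Put $\HH^n(\iota)=\HH^n(B_\bullet)$, so that there is a spectral sequence
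\begin{equation}\label{ss}
E_2^{pq}=\Ha^p\big(\iota,H^q_\et(-,\Gm)\big)\Longrightarrow\HH^{p+q}(\iota).
\end{equation}

\begin{theorem}\label{rings}
Let $\iota:A\to B$ be a comonadic homomorphism of commutative rings. Then the fifth term of \eqref{seven} is
\[
\Tw(\iota)\simeq\Ker\big(H^2_\et(A,\Gm)\to H^2_\et(B,\Gm)\big).
\]
Let $\tau$ be the pure topology or, if $\iota$ is faithfully flat, the fpqc topology. Then both maps
\[
H^n_\et(A,\Gm)\to\HH^n(\iota)\to H^n_\tau(A,\Gm)
\]
are bijective for $n\le2$ and injective for $n=3$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{gerbes} and from Theorem \ref{comparison} for $A$ and $B$.

Since $\iota$ is a $\tau$-covering, the total complex of $R\Gamma_\tau(B_\bullet,\Gm)$ is $R\Gamma_\tau(A,\Gm)$. This defines the second map. By Theorem \ref{comparison}, the cone of $R\Gamma_\et(B_p,\Gm)\to R\Gamma_\tau(B_p,\Gm)$ has no cohomology in degrees $\le2$, for every $p$. The same then holds for the total complex of these cones. So the second map has the stated properties. The composite has them by Theorem \ref{comparison}, and hence so does the first map.
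\end{proof}

Let $\Br(B/A)$ be the group of Brauer classes of Azumaya $A$-algebras split by $B$. From \ref{A:azumaya} we deduce:

\begin{corollary}
For a pure homomorphism $\iota:A\to B$, the torsion subgroup of $\Tw(\iota)$ is $\Br(B/A)$. If $H^2_\et(A,\Gm)$ is a torsion group, for instance if $A$ is regular noetherian, then \eqref{seven} is exact with $\Br(B/A)$ as its fifth term.
\end{corollary}

In general $\Tw(\iota)$ is not a torsion group, as Lemma \ref{beta} below shows.

\begin{example}
Let a complex reductive group act linearly on $B=\CC[x_1,\dots,x_n]$, with ring of invariants $A$. The inclusion $\iota$ is pure, by the Reynolds operator, but in general it is neither flat nor finite. Since $\Pic(B)=0$ and $H^2_\et(B,\Gm)=0$, we obtain an exact sequence
\[
0\to\Ha^2(\iota,U)\to H^2_\et(A,\Gm)\to\Ha^1(\iota,\Pic)\to\Ha^3(\iota,U).
\]
\end{example}

\section{Failure of descent in degree three}\label{sec:three}

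In this section we show that the range of degrees in Theorems \ref{comparison} and \ref{rings} is optimal. We start from a class of infinite order in $H^2_\et(-,\Gm)$ of a hypersurface in a smooth affine variety. Such a class cannot extend to an \'etale neighbourhood of the hypersurface; this kind of failure of lifting is known (compare \cite[Section 2.1]{BC}). We contract the hypersurface to a point, and turn a smooth covering which kills the class into a free extension of the contracted ring.

\subsection{Excision}

For an ideal $I$ of a ring $C$, let $R\Gamma(C,I)$ be the \'etale cohomology complex of the sheaf $\mathcal G_{C,I}=\ker(\Gm\to i_*\Gm)$, where $i:\Spec C/I\to\Spec C$. Its cohomology groups fit into an exact sequence
\[
H^{n-1}_\et(C,\Gm)\to H^{n-1}_\et(C/I,\Gm)\xr{\partial}H^n(C,I)\to H^n_\et(C,\Gm)\to H^n_\et(C/I,\Gm).
\]
For cosimplicial pairs we define $\HH^n(C_\bullet,I_\bullet)$ by taking total complexes.

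\begin{lemma}\label{excision}
Let $C\to R$ be a ring homomorphism which maps an ideal $I$ of $C$ bijectively onto an ideal of $R$. Then the cone of $R\Gamma(C,I)\to R\Gamma(R,I)$ has no cohomology in degrees $\le2$.
\end{lemma}

\begin{proof}
Let $g:\Spec R\to\Spec C$. It suffices to prove the same for the stalks of the cone of $\mathcal G_{C,I}\to Rg_*\mathcal G_{R,I}$. The hypothesis is stable under flat base change, so by \ref{A:etale} we may assume that $C$ is strictly henselian.

If $I=C$, then $R=C$. Otherwise $(C,I)$ is a henselian pair, and hence so is $(R,I)$, by \ref{A:pairs}. Both groups $H^0$ are $1+I$, and $H^n(C,I)=0$ for $n>0$. By \ref{A:pairs}, the map $R\to R/I$ is surjective on units, bijective on $\Pic$ and injective on $H^2_\et(-,\Gm)$. So $H^1(R,I)=H^2(R,I)=0$.
\end{proof}

\subsection{A free extension}

Let $\bar Z$ be the complex elliptic curve $y^2=s^3-s$, let $\pi:\bar Z\to\mathbb P^1$ be given by $s$, and let $\NN$ be a line bundle of degree zero and infinite order on $\bar Z$. Let $Z=\Spec D$ be the complement of the four ramification points of $\pi$. Divisors of degree zero supported on these points have torsion classes, so $\NN|_Z$ has infinite order. Put
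\[
W=\Gamma\Big(\mathbb A^1,\bigoplus_{j\in\mathbb Z}\pi_*\NN^{j}\Big),\qquad D'=D\otimes_{\CC[s]}W,\qquad Z'=\Spec D'.
\]

\begin{lemma}\label{basis}
The morphism $Z'\to Z$ is smooth and surjective, and $\NN$ becomes trivial on $Z'$. The $D$-module $D'$ has a basis $v_0=1,v_1,v_2,\dots$ such that $v_iv_j=\sum_lc_{ij}^lv_l$, where all $c_{ij}^l\in\CC[s]$ have degree at most $4$.
\end{lemma}

\begin{proof}
The scheme $Z\times_{\mathbb P^1}\bar Z$ is the disjoint union of the graphs of the identity and of $[-1]$. So $Z'$ is the disjoint union of the $\Gm$-torsors over $Z$ attached to $\NN$ and to $[-1]^*\NN\simeq\NN^{-1}$. This proves the first claim.

We have $\pi_*\OO=\OO\oplus\OO(-2)$. For $j\ne0$, the rank two bundle $\pi_*\NN^j$ has no cohomology, so it is $\OO(-1)^2$. The standard generators of all these summands over $\mathbb A^1$ form a $\CC[s]$-basis of $W$ containing $1$. Each structure constant comes from a map $\OO(-d)\otimes\OO(-d')\to\OO(-d'')$ with $0\le d,d',d''\le2$, and so has degree at most $4$.
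\end{proof}

Put
\[
R=D[a,b],\qquad R'=D'[a,b],\qquad t=b^2-a^2-a^3.
\]

\begin{lemma}\label{beta}
There is a class $\beta\in H^2_\et(R/tR,\Gm)$ of infinite order which vanishes over $R'/tR'$.
\end{lemma}

\begin{proof}
Let $Y$ be the nodal plane cubic $t=0$, and let $X$ be a smooth affine complex scheme. Let $\nu:\mathbb A^1\times X\to Y\times X$ be the normalization, and let $i:X\to Y\times X$ be the section given by the node. There is an exact sequence of \'etale sheaves
\[
1\to\Gm\to\nu_*\Gm\to i_*\Gm\to1,
\]
in which the surjection is the ratio of the values at the two points above the node. Since $\nu$ and $i$ are finite, we get an exact sequence
\[
\Pic(\mathbb A^1\times X)\to\Pic(X)\to H^2_\et(Y\times X,\Gm),
\]
natural in $X$. The first map is the difference of two restrictions. It is zero, because every line bundle on $\mathbb A^1\times X$ comes from $X$. Take for $\beta$ the image of $\NN|_Z$, and apply naturality to $Z'\to Z$.
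\end{proof}

Now define
\[
A=\CC+tR\subseteq R,\qquad B=A\oplus\bigoplus_{i\ge1}A\,tv_i\subseteq R'.
\]
For $i,j\ge1$ we have
\begin{equation}\label{constants}
(tv_i)(tv_j)=t^2c_{ij}^0+\sum_{l\ge1}(tc_{ij}^l)\,tv_l .
\end{equation}
So $B$ is an $A$-algebra, free as an $A$-module. All its structure constants belong to the finitely generated subring $\CC[t,ts,\dots,ts^4]$ of $A$.

Let $R'_n$ be the $(n+1)$-fold tensor power of $R'$ over $R$, and put
\[
I_n=tR'_n,\qquad C_n=\CC\oplus I_n\subseteq R'_n.
\]
The natural map $B_n\to R'_n$ sends the tensor basis of $B_n$ over $A$ to the elements $t^rv_{i_0}\otimes\dots\otimes v_{i_n}$, where $r\le n+1$ is the number of nonzero indices. So it is injective, and
\[
t^{n+2}R'_n\subseteq B_n\subseteq C_n.
\]

\begin{lemma}\label{BC}
The inclusion $B_\bullet\to C_\bullet$ induces isomorphisms $\HH^m(B_\bullet)\simeq\HH^m(C_\bullet)$ for all $m$.
\end{lemma}

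\begin{proof}
Fix $n$, and put $J=t^kR'_n$ with $k\ge n+2$. This is an ideal of both $B_n$ and $C_n$. The two quotients are local rings with nilpotent maximal ideal and residue field $\CC$. The morphism $g:\Spec C_n\to\Spec B_n$ is integral, so $Rg_*\Gm=g_*\Gm$. It is an isomorphism away from the point $V(J)$.

Consequently, the cokernel of the injection $\Gm\to g_*\Gm$ is concentrated at that point. After strict henselization there, the common ideal lies in the Jacobson radical of both rings. So the stalk of the cokernel is
\[
U(C_n/J)/U(B_n/J)\simeq C_n/B_n,
\]
where the isomorphism is given by the logarithm on units congruent to $1$ modulo the maximal ideal. It does not depend on $k$, and is therefore compatible with the cosimplicial operators.

Thus the cone of the map of total complexes is quasi-isomorphic to the complex $C_\bullet/B_\bullet$. By faithful flatness, $B_\bullet$ is a resolution of $A$ and $R'_\bullet$ is a resolution of $R$. Hence $C_\bullet=\CC\oplus tR'_\bullet$ is also a resolution of $A=\CC\oplus tR$, and $C_\bullet/B_\bullet$ is acyclic.
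\end{proof}

\begin{proposition}\label{notonto}
The map $H^3_\et(A,\Gm)\to\HH^3(B_\bullet)$ is not surjective.
\end{proposition}

\begin{proof}
Consider the commutative square
\[
\begin{array}{ccc}
H^3(A,tR)&\xr{\ \gamma\ }&\HH^3(C_\bullet,I_\bullet)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^3(R,tR)&\xr{\ \gamma'\ }&\HH^3(R'_\bullet,I_\bullet).
\end{array}
\]
The rings $A/tR$ and $C_n/I_n$ all equal $\CC$. So the upper row is identified with $H^3_\et(A,\Gm)\to\HH^3(C_\bullet)$, and by Lemma \ref{BC} we must show that $\gamma$ is not surjective. The map $\gamma'$ is bijective, because $R\to R'$ and $R/tR\to R'/tR'$ are smooth and faithfully flat (see \ref{A:etale}).

Let $K_n$ be the cone of $R\Gamma(C_n,I_n)\to R\Gamma(R'_n,I_n)$. By Lemma \ref{excision}, $H^q(K_n)=0$ for $q\le2$ and all $n$. So $H^3$ of the total complex of $K_\bullet$ embeds in $H^3(K_0)$. The class $\gamma'(\partial\beta)$ restricts to zero in $H^3(R',tR')$, by Lemma \ref{beta}. Its image in $H^3(K_0)$ therefore vanishes, and it lifts to a class $\xi\in\HH^3(C_\bullet,I_\bullet)$.

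Suppose that $\xi=\gamma(\eta)$. Since $\gamma'$ is injective, $\eta$ maps to $\partial\beta$ in $H^3(R,tR)$. As a sheaf cohomology class of positive degree, $\eta$ vanishes on an affine \'etale neighbourhood $\Spec\tilde A$ of the $\CC$-point $V(tR)$ of $\Spec A$. Shrinking it, we may assume that it has just one point above $V(tR)$.

The ring $\tilde R=R\otimes_A\tilde A$ is \'etale over $R$, and $\tilde R/t\tilde R=R/tR$. The class $\partial\beta$ vanishes in $H^3(\tilde R,t\tilde R)$, so $\beta$ lifts to $H^2_\et(\tilde R,\Gm)$. But $\tilde R$ is smooth over $\CC$, so this is a torsion group by \ref{A:azumaya}. This contradicts Lemma \ref{beta}.
\end{proof}

\begin{theorem}\label{counter}
There are a finitely generated $\CC$-domain $A'$ and a homomorphism $\iota':A'\to B'$, with $B'$ a free $A'$-module on a countable basis containing $1$, such that $H^3_\et(A',\Gm)\to\HH^3(\iota')$ is not surjective. For this ring the injection
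\[
H^3_\et(A',\Gm)\to H^3_{\mathrm{fpqc}}(A',\Gm)
\]
is not surjective, and the same holds for the pure topology.
\end{theorem}

\begin{proof}
The domain $A$ is the filtered union of its finitely generated subalgebras $A'$ containing $t,ts,\dots,ts^4$. By \eqref{constants}, $B'=A'\oplus\bigoplus_{i\ge1}A'\,tv_i$ is an $A'$-algebra, and $B$ is the union of the $B'$. The groups $H^3_\et(-,\Gm)$ and $\HH^3$ commute with filtered colimits, by \ref{A:etale} and \eqref{ss}. If the map were surjective for every $A'$, it would be surjective for $A$, contrary to Proposition \ref{notonto}. The last claim follows, since $\HH^3(\iota')$ embeds in $H^3_\tau(A',\Gm)$ by Theorem \ref{rings}.
\end{proof}

\appendix

\section{Results on rings and schemes used in the text}

\begin{punto}\label{A:pure}{\bf Pure descent.}
A homomorphism of commutative rings is comonadic, that is, of effective descent for modules, if and only if it is pure. This theorem of Olivier and of Joyal and Tierney is proved in \cite{Me}. Along a pure homomorphism, the properties of being finitely presented and of being flat descend for modules. Hence so does the property of being finitely generated and projective. See \cite[Tag 08WE]{SP}.
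\end{punto}

\begin{punto}\label{A:azumaya}{\bf Azumaya algebras.}
An Azumaya algebra over a strictly henselian local ring is a matrix algebra \cite[I, 6.1]{Gr}. For every commutative ring $C$, the Brauer group of Azumaya algebras is naturally the torsion subgroup of $H^2_\et(C,\Gm)$ \cite{Ga}. If $C$ is regular and noetherian, then $H^2_\et(C,\Gm)$ is a torsion group \cite[II, 1.4]{Gr}.
\end{punto}

\begin{punto}\label{A:giraud}{\bf Gerbes.}
For an abelian sheaf $G$ on a site, $H^2(-,G)$ is the group of classes of gerbes banded by $G$ under the contracted product. The class of a gerbe is zero if and only if the gerbe has a global object \cite[IV.3.4]{Gi}.
\end{punto}

\begin{punto}\label{A:etale}{\bf \'Etale cohomology.}
The following standard facts can be found in \cite{SP}. A faithfully flat \'etale algebra over a filtered colimit of rings comes from one over some stage. The groups $H^n_\et(-,\Gm)$ commute with filtered colimits of rings. The stalks of higher direct images along an affine morphism are computed by base change to strict henselizations. Higher direct images along an integral morphism vanish. A smooth surjection has sections \'etale locally, so \'etale cohomology with values in $\Gm$ satisfies descent along it.
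\end{punto}

\begin{punto}\label{A:pairs}{\bf Henselian pairs.}
Whether a pair $(R,I)$ is henselian depends only on the non-unital ring $I$ \cite[2.1.1]{BC}. For a henselian pair, $I$ lies in the Jacobson radical, $\Pic(R)\to\Pic(R/I)$ is bijective, and $H^2_\et(R,\Gm)\to H^2_\et(R/I,\Gm)$ is injective. The last statement is due to Gabber; see \cite[Theorem 2.1.6]{BC}.
\end{punto}

\begin{thebibliography}{99}

\bibitem{AG} A. E. Antony and Y. Ginosar, \emph{Actions of central Morita monoidal groupoids, and seven term exact sequences of all types}, arXiv:2610.18101.

\bibitem{BC} A. Bouthier and K. \v{C}esnavi\v{c}ius, \emph{Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022); arXiv:1908.07480.

\bibitem{CF} S. Caenepeel and B. Femi\'c, \emph{The Brauer group of Azumaya corings and the second cohomology group}, $K$-Theory \textbf{34} (2005); arXiv:math/0505686.

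\bibitem{CS} K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. (2) \textbf{199} (2024), 51--180.

\bibitem{CR} S. U. Chase and A. Rosenberg, \emph{Amitsur cohomology and the Brauer group}, Mem. Amer. Math. Soc. \textbf{52} (1965), 34--79.

\bibitem{Fe} B. Femi\'c, \emph{Villamayor-Zelinsky sequence for symmetric finite tensor categories}, arXiv:1505.06504.

\bibitem{Ga} O. Gabber, \emph{Some theorems on Azumaya algebras}, in: Groupe de Brauer, Lecture Notes in Math. 844, Springer, 1981, 129--209.

\bibitem{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem{GM} J. G\'omez-Torrecillas and B. Mesablishvili, \emph{Some exact sequences associated with adjunctions in bicategories. Applications}, arXiv:1610.00905.

\bibitem{Gr} A. Grothendieck, \emph{Le groupe de Brauer I, II, III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 46--188.

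\bibitem{HS} J. Heinloth and S. Schr\"oer, \emph{The bigger Brauer group and twisted sheaves}, J. Algebra \textbf{322} (2009), 1187--1195.

\bibitem{Me} B. Mesablishvili, \emph{Pure morphisms of commutative rings are effective descent morphisms for modules -- a new proof}, Theory Appl. Categ. \textbf{7} (2000), 38--42.

\bibitem{RT} I. Raeburn and J. L. Taylor, \emph{The bigger Brauer group and \'etale cohomology}, Pacific J. Math. \textbf{119} (1985), 445--463.

\bibitem{SP} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem{St} G. Stefanich, \emph{Classification of fully dualizable linear categories}, arXiv:2307.16337.

\bibitem{Ta} J. L. Taylor, \emph{A bigger Brauer group}, Pacific J. Math. \textbf{103} (1982), 163--203.

\bibitem{VZ} O. E. Villamayor and D. Zelinsky, \emph{Brauer groups and Amitsur cohomology for general commutative ring extensions}, J. Pure Appl. Algebra \textbf{10} (1977), 19--55.

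\bibitem{Vi1} E. M. Vitale, \emph{The Brauer and Brauer-Taylor groups of a symmetric monoidal category}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{37} (1996), 91--122.

\bibitem{Vi2} E. M. Vitale, \emph{A Picard--Brauer exact sequence of categorical groups}, J. Pure Appl. Algebra \textbf{175} (2002), 383--408.

\end{thebibliography}

\end{document}
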